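\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\charac}{char}
\newcommand\et{\mathrm{\acute et}}
\newcommand\crys{\mathrm{crys}}
\newcommand\logcrys{\mathrm{logcrys}}
\newcommand\st{\mathrm{st}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The good reduction criterion for K3 surfaces]{A short proof of the good reduction criterion for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

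\begin{abstract}
We give a short proof of Matsumoto's criterion for potential good reduction of K3 surfaces, in its $l$-adic and $p$-adic forms.
It uses no minimal model program, no Kulikov models, and no cohomology of algebraic spaces.
Counting Euler characteristics, we find a component with a nonzero $2$-form in an arbitrary semistable model.
Clifford's inequality and the Riemann--Roch theorem then show that the normalized closure of the surface, in a projective embedding adapted to this component, has only rational double points in its special fiber.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field complete for a discrete valuation, with ring of integers $\cO_K$, uniformizer $\pi$, and residue field $k$.
We assume that $k$ is perfect of characteristic $p>0$.
Good reduction of an abelian variety over $K$ can be read off from the Galois action on its first \'etale cohomology group \cite{SerreTate}.
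Matsumoto showed that the second cohomology group plays a similar role for K3 surfaces, if one permits a finite extension of $K$ and a model which is an algebraic space.
The purpose of this paper is to give a simpler proof of his theorem, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Matsumoto}}] \label{thm:main}
Let $X$ be a K3 surface over $K$ and $L$ an ample line bundle on $X$ with $p>L^2+4$.
Suppose that either
\begin{enumerate}[\rm (a)]
\item the representation $H^2_\et(X_{\overline K},\bQ_l)$ is unramified for a prime $l\neq p$, or
\item $\charac K=0$ and the representation $H^2_\et(X_{\overline K},\bQ_p)$ is crystalline.
\end{enumerate}
Then there is a finite extension $K'/K$ such that $X_{K'}$ is the generic fiber of a smooth proper algebraic space over $\cO_{K'}$.
\end{thm}

\begin{rem} \label{rem:main}
(1) The proof also gives a flat projective model of $X_{K'}$ whose special fiber has at most rational double points, and on which a power of $L$ extends to an ample line bundle.

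(2) The bound on $p$ serves only to produce a projective strictly semistable model of a surface birational to $X$.
Once such a model is given, the argument works for every $p$.
This conclusion was known through the minimal model program, by \cite{Matsumoto} for $p\geq5$ and by Takamatsu--Yoshikawa \cite{TY} for $p=2,3$.

(3) Besides classical facts on curves and surfaces, we use three general results:
the weight-monodromy theorem for semistable \emph{schemes} of relative dimension two (Theorem \ref{thm:wm}, together with Tsuji's comparison theorem in case (b)),
Saito's semistable reduction theorem for families of curves (Theorem \ref{thm:saito}),
and Artin's simultaneous resolution (Theorem \ref{thm:artin}).
None of them concerns K3 surfaces, and all are inputs of the original proof as well.
We use no result proved in \cite{Matsumoto}.
\end{rem}

Let us recall the earlier approaches.
Over the complex numbers the criterion follows from the work of Kulikov \cite{Kulikov} and Persson--Pinkham \cite{PP} on semistable models with trivial canonical bundle, now called Kulikov models.
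Matsumoto, following Maulik \cite{Maulik}, constructs such a model over $\cO_{K'}$.
He runs Kawamata's minimal model program \cite{Kawamata} on a semistable model, uses the classification of the resulting threefold singularities, and resolves them after a base change and a log blow-up.
He then applies Nakkajima's classification of log K3 surfaces \cite{NakkajimaK3} and excludes the singular types.
Since the model is by then an algebraic space, this requires extending the weight spectral sequence and the $p$-adic comparison isomorphism to algebraic spaces.
The later variants and refinements \cite{CL,HM,LM,CLL} also pass through Kulikov models.

A different approach is due to Bragg--Yang \cite{BY}.
Using twisted derived equivalences and integral models of Shimura varieties, they reduce the criterion to the Hecke orbit conjecture, for which see D'Addezio--van Hoften \cite[Remark 1.2.2]{DvH}.
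Their result is stated in mixed characteristic, where it asks only for $p>2$ and a line bundle of degree prime to $p$.

\medskip

Our proof, completed in Section \ref{sec:proof}, runs as follows.
An arbitrary pencil in $\lvert L\rvert$ gives, by Saito's theorem, a semistable model $\cY$ of a surface birational to $X$.
We never modify $\cY$.
Instead we use the Galois hypothesis at once: together with $\chi(\cO_X)=2$, it forces some component $Z$ of the special fiber to carry a nonzero $2$-form (Proposition \ref{prop:component}).
We then keep only the valuation of $K(X)$ defined by $Z$.
It cuts out a lattice in $H^0(X,L^{\otimes m})$, and so determines a flat limit of $X$, of some degree $2d$ in $\bP^{d+1}$.
For large $m$ this limit contains a nondegenerate surface birational to $Z$.
Such a surface has degree at least $2d$, so there is no room for another component.
The Hilbert polynomial then shows that, after normalizing the total space, the limit has only rational double points (Proposition \ref{prop:model}).
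Artin's theorem finishes the proof.

Several ideas are borrowed.
The use of Saito's theorem at the beginning and of Artin's at the end comes from \cite{Maulik,Matsumoto}; our only change there is that Tate's theorem on genus change replaces the case analysis of $\lvert L\rvert$ and the search for a nodal pencil.
Proposition \ref{prop:component} is an arithmetic form of the geometric genus criterion for complex degenerations (see \cite{Morrison}).
The degree bound (Lemma \ref{lem:degree}) is classical (see \cite{Harris} in characteristic $0$).
That a non-ruled special fiber makes a polarized model unique goes back to Matsusaka--Mumford \cite{MM}.
What appears to be new is Proposition \ref{prop:model}, which constructs the model directly from one valuation, and its use in place of the minimal model program.

\section{Components of positive geometric genus} \label{sec:component}

This section contains the two main steps.
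Neither requires an assumption on $p$.

\subsection{Statement of the results}

Schemes over $\cO_K$ are written $\cX,\cY$, and their fibers $X_K,X_k,Y_K,Y_k$.
For a smooth projective surface $Z$ we put $p_g(Z)=h^0(\omega_Z)=h^2(\cO_Z)$.
This number is a birational invariant.

\begin{defn}
An $\cO_K$-scheme $\cY$ is \emph{strictly semistable} (of relative dimension two) if it is Zariski locally \'etale over $\cO_K[x_1,x_2,x_3]/(x_1\cdots x_i-\pi)$ for some $1\leq i\leq3$.
For $j=0,1,2$ we then let $Y^{(j)}$ be the disjoint union of the intersections of $j+1$ distinct irreducible components of $Y_k$.
It is smooth over $k$, and empty or of pure dimension $2-j$.
We call $\cY$ \emph{split} if the connected components of all the $Y^{(j)}$ are geometrically connected.
\end{defn}

A projective strictly semistable scheme becomes split over a finite unramified extension of $K$.

\begin{prop} \label{prop:component}
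Let $X$ be a K3 surface over $K$ satisfying (a) or (b) of Theorem \ref{thm:main}.
Let $\cY$ be a split projective strictly semistable scheme with $Y_K$ birational to $X$.
Then $p_g(Z)>0$ for some irreducible component $Z$ of $Y_k$.
\end{prop}

\begin{prop} \label{prop:model}
Let $X$ be a K3 surface over $K$ with an ample line bundle $L$.
Let $R\supset\cO_K$ be a discrete valuation ring with fraction field $K(X)$ and uniformizer $\pi$.
Suppose that $R/\pi R$ is the function field of a smooth projective geometrically connected surface $Z$ over $k$ with $p_g(Z)>0$.

Then $X$ is the generic fiber of a flat projective $\cO_K$-scheme $\cX$ such that $X_{\overline k}$ is a normal surface with at most rational double points.
Moreover, a power of $L$ extends to an ample line bundle on $\cX$.
\end{prop}

\subsection{Existence of the component}

Let $\cY$ be a split projective strictly semistable scheme.
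We treat the two cases together, with the following notation, in which $T$ is a smooth projective $k$-scheme.
\begin{itemize}
\item In case (a), $H^i(T)=H^i_\et(T_{\overline k},\bQ_l)$ and $V=H^2_\et(Y_{\overline K},\bQ_l)$.
The inertia group acts unipotently on $V$ \cite{RZ}, and $N$ is the logarithm of an element whose image in $\bZ_l(1)$ is a generator.
\item In case (b), $H^i(T)=H^i_\crys(T/W(k))[1/p]$ and $V=H^2_\logcrys(Y_k/W(k))[1/p]$, with its monodromy operator $N$.
By Tsuji \cite[Theorem 0.2]{Tsuji}, the representation $H^2_\et(Y_{\overline K},\bQ_p)$ is semistable and its $D_\st$ is isomorphic to $V$, compatibly with $N$.
\end{itemize}
Put $b_i(T)=\dim H^i(T)$.
In both cases we have
\begin{equation} \label{eq:b1}
 b_1(T)=2\dim\Pic_{T/k}\leq 2h^1(\cO_T),\quad\text{with equality for curves}
\end{equation}
(see \cite[II.3.11.2]{Illusie} for crystalline cohomology).
Let $\delta\colon H^i(Y^{(j)})\to H^i(Y^{(j+1)})$ be the alternating sum of the restriction maps.
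We ignore Tate twists.

\begin{thm}[Weight-monodromy theorem for surfaces] \label{thm:wm}
There is a filtration $0\subset V_0\subset V_1\subset\dots\subset V_4=V$, lowered by two steps by $N$, with
\begin{align*}
 V_0&\cong\Coker\bigl(\delta\colon H^0(Y^{(1)})\to H^0(Y^{(2)})\bigr),\\
 V_1/V_0&\cong\Coker\bigl(\delta\colon H^1(Y^{(0)})\to H^1(Y^{(1)})\bigr),
\end{align*}
such that $N^2\colon V_4/V_3\to V_0$ and $N\colon V_3/V_2\to V_1/V_0$ are isomorphisms.
\end{thm}

The two cokernels are the terms $E_2^{2,0}$ and $E_2^{1,1}$ of the weight spectral sequence.
The $l$-adic statement is due to Rapoport--Zink \cite[Satz 2.13]{RZ}, and the $p$-adic one to Mokrane \cite{Mokrane} and Nakkajima \cite[Remark 6.8 (1)]{NakkajimaSigns}.
The degeneration at $E_2$ for a general residue field is proved in \cite{Nakayama} and \cite{NakkajimaWSS} respectively.
See also \cite{NakkajimaMon}, which treats both cases.

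\begin{proof}[Proof of Proposition \ref{prop:component}]
A K3 surface is the unique minimal model in its birational class, so $Y_{\overline K}$ is obtained from $X_{\overline K}$ by successively blowing up points.
Hence $\chi(\cO_{Y_K})=2$.
Moreover, over a finite extension of $K$, the representation $H^2_\et(Y_{\overline K})$ is the direct sum of $H^2_\et(X_{\overline K})$ and copies of $\bQ_l(-1)$ (resp.\ $\bQ_p(-1)$).
It is therefore potentially unramified (resp.\ potentially crystalline), which gives $N=0$.

By Theorem \ref{thm:wm}, both cokernels vanish.
In the complex
\[
 H^0(Y^{(0)})\to H^0(Y^{(1)})\to H^0(Y^{(2)})
\]
the second map is thus surjective, and the first has a one-dimensional kernel because $Y_k$ is connected.
Writing $b_i^{(j)}=b_i(Y^{(j)})$, we obtain
\[
 b_0^{(0)}-b_0^{(1)}+b_0^{(2)}\leq1
 \qquad\text{and}\qquad
 b_1^{(1)}\leq b_1^{(0)}.
\]
By flatness $\chi(\cO_{Y_k})=2$.
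The exact sequence
\[
 0\to\cO_{Y_k}\to\cO_{Y^{(0)}}\to\cO_{Y^{(1)}}\to\cO_{Y^{(2)}}\to0
\]
and \eqref{eq:b1} now give
\begin{align*}
 2&=\chi(\cO_{Y^{(0)}})-\chi(\cO_{Y^{(1)}})+\chi(\cO_{Y^{(2)}})\\
  &\leq\bigl(b_0^{(0)}-\tfrac12b_1^{(0)}+h^2(\cO_{Y^{(0)}})\bigr)
       -\bigl(b_0^{(1)}-\tfrac12b_1^{(1)}\bigr)+b_0^{(2)}\\
  &\leq1+h^2(\cO_{Y^{(0)}}).
\end{align*}
Since $h^2(\cO_{Y^{(0)}})$ is the sum of the numbers $p_g(Z)$, one of them is positive.
\end{proof}

\subsection{Construction of the model}

We need two lemmas on a single surface.
In both, $S$ is an integral projective surface over an algebraically closed field, and $\rho\colon T\to S$ is the minimal resolution of the normalization of $S$.
We assume $p_g(T)>0$ and fix an \emph{effective} canonical divisor $K_T$.

The first lemma is a consequence of Clifford's inequality.
We include the usual proof of that inequality, since in positive characteristic the curve involved may be singular.

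\begin{lem} \label{lem:degree}
If $S\subset\bP^s$ is not contained in a hyperplane and $p_g(T)>0$, then $\deg S\geq2s-2$.
\end{lem}

\begin{proof}
Put $M=\rho^*\cO(1)$, and let $C\subset T$ be the pullback of a general hyperplane.
By Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jouanolou}, $C$ is irreducible, and it is generically reduced because $T\to\bP^s$ is an immersion on a dense open subset.
So $C$ is an integral Gorenstein curve, and being general it is not a component of $K_T$.
Let $\gamma$ be its arithmetic genus.

Put $P=M|_C$ and $P'=\cO_T(K_T)|_C$.
Then $\deg P=\deg S$ and $P\otimes P'=\omega_C$.
We have $h^0(P)\geq h^0(M)-1\geq s$ and $h^0(P')\geq1$.
As $C$ is integral, multiplication of sections defines a morphism $\lvert P\rvert\times\lvert P'\rvert\to\lvert\omega_C\rvert$.
It pulls $\cO(1)$ back to the ample bundle $\cO(1,1)$, so it is finite.
Comparison of dimensions and the Riemann--Roch theorem give respectively
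\[
 h^0(P)+h^0(P')\leq\gamma+1,\qquad h^0(P)-h^0(P')=\deg S+1-\gamma.
\]
Adding these, we get $2s\leq2h^0(P)\leq\deg S+2$.
\end{proof}

\begin{lem} \label{lem:rdp}
Suppose that $p_g(T)>0$ and that $S$ has an ample line bundle $A$ with Hilbert polynomial $\chi(A^{\otimes n})=dn^2+2$.
Then $S$ is normal and has at most rational double points.
\end{lem}

\begin{proof}
The bundle $M=\rho^*A$ is nef, and $M^2=2d$.
Put $Q=\rho_*\cO_T/\cO_S$; it vanishes if and only if $S$ is normal.
Let $\lambda$ be the length of $R^1\rho_*\cO_T$, which is finite.
The Leray spectral sequence gives
$\chi(M^{\otimes n})=\chi(A^{\otimes n})+\chi(Q\otimes A^{\otimes n})-\lambda$.
By Riemann--Roch on $T$ and Serre vanishing, for $n\gg0$ this becomes
\begin{equation} \label{eq:Q}
 h^0(Q\otimes A^{\otimes n})=-\frac n2\,(K_T\cdot M)+\chi(\cO_T)-2+\lambda.
\end{equation}

The left side is nonnegative, so $K_T\cdot M\leq0$.
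Since $K_T$ is effective and $A$ is ample, every component of $K_T$ is contracted by $\rho$, and so is an exceptional curve of the resolution.
By minimality of the resolution, $K_T\cdot E\geq0$ for every exceptional curve $E$.
Hence $K_T^2\geq0$.
The intersection form on the exceptional curves is negative definite, so $K_T=0$.

By adjunction, each exceptional curve is now a smooth rational curve of self-intersection $-2$.
Therefore the singularities of the normalization of $S$ are rational double points \cite{ArtinRat}, and $\lambda=0$.
Also $\chi(\cO_T)=2-h^1(\cO_T)\leq2$, because $K_T=0$.
So the right side of \eqref{eq:Q} is at most $0$ for all $n\gg0$, and $Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
We first choose the embedding.
Take $a_1,\dots,a_t\in R$ whose residues generate the field $k(Z)$ over $k$.
For $m\gg0$ there is a very ample effective divisor $A\in\lvert L^{\otimes m}\rvert$ which dominates the polar divisors of all the $a_i$.
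Then $H^0(X,\cO_X(A))$ is a subspace of $K(X)$ containing $1,a_1,\dots,a_t$.
Write $A^2=2d$.
By Riemann--Roch, $\chi(\cO_X(nA))=dn^2+2$, and $h^0(\cO_X(A))=d+2$ as $m$ is large.
Put
\[
 \Lambda=H^0(X,\cO_X(A))\cap R .
\]
This is the unit ball of a norm on a finite-dimensional vector space over the complete discretely valued field $K$.
Hence it is a free $\cO_K$-module of rank $d+2$.
Since $\Lambda\cap\pi R=\pi\Lambda$, the map $\Lambda/\pi\Lambda\to k(Z)$ is injective.
Choose a basis $f_0=1,f_1,\dots,f_{d+1}$ of $\Lambda$.
The residues $\bar f_i\in k(Z)$ are linearly independent over $k$, and they generate the field $k(Z)$ because $a_1,\dots,a_t\in\Lambda$.

Embed $X$ in $\bP^{d+1}_K$ by $(f_0:\dots:f_{d+1})$, and let $\cX'$ be its schematic closure in $\bP^{d+1}_{\cO_K}$.
It is integral and flat over $\cO_K$, so $X'_k$ has pure dimension $2$ and degree $2d$.
The same coordinates define a morphism $\Spec R\to\cX'$.
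The image $\xi\in X'_k$ of the closed point has residue field $k(\bar f_1,\dots,\bar f_{d+1})=k(Z)$.
Its closure $S$ is therefore an irreducible component of $X'_k$ birational to $Z$, and in particular geometrically integral.
By the linear independence of the $\bar f_i$, the surface $S_{\overline k}$ lies in no hyperplane.
Lemma \ref{lem:degree} gives
\[
 \deg S\geq2(d+1)-2=2d=\deg X'_k .
\]
Consequently $S$ is the only irreducible component of $X'_k$, and it has multiplicity one.
Thus $\pi$ generates the maximal ideal of $\cO_{\cX',\xi}$, which is therefore a discrete valuation ring.

To remove possible embedded components, let $\cX\to\cX'$ be the normalization.
It is finite since $\cO_K$ is excellent, and it is an isomorphism over the generic fiber and near $\xi$.
Every irreducible component of $X_k$ has dimension $2$, so its generic point lies over $\xi$.
Hence $X_k$ is irreducible and generically reduced.
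As a Cartier divisor on a normal scheme, it has no embedded points.
So $X_k$ is integral with function field $k(Z)$, and hence geometrically integral.

The pullback of $\cO(1)$ to $\cX$ is ample and extends $L^{\otimes m}$.
By flatness its Hilbert polynomial on $X_{\overline k}$ is $dn^2+2$.
We conclude by applying Lemma \ref{lem:rdp} to $X_{\overline k}$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

It remains to supply a semistable model and to resolve the double points.
We state the two results used for this.
The first is the case of surfaces of Saito's theorem on hyperbolic polycurves.

\begin{thm}[Saito {\cite[Corollary 1.9]{Saito}}] \label{thm:saito}
Let $U$ be the complement of a finite set of at least three rational points in a smooth projective geometrically connected curve over $K$.
Let $C\to U$ be a smooth proper family of geometrically connected curves of genus $g$, and $D\subset C$ a divisor which is finite \'etale of degree $r$ over $U$.
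Assume that
\begin{equation} \label{eq:saito}
 2g-2+r>0,\qquad p>2g+2,\qquad p>r.
\end{equation}
Then, for some finite extension $K'/K$, there is a projective strictly semistable scheme over $\cO_{K'}$ whose generic fiber is birational to $C_{K'}$.
\end{thm}

\begin{thm}[Artin {\cite[Theorems 1--3]{ArtinRes}}] \label{thm:artin}
Let $\cX$ be a flat projective $\cO_K$-scheme such that $X_K$ is a smooth surface and $X_{\overline k}$ is a normal surface with at most rational double points.
Then, for some finite extension $K'/K$, there are a smooth proper algebraic space $\widetilde\cX$ over $\cO_{K'}$ and a morphism $\widetilde\cX\to\cX_{\cO_{K'}}$ which is an isomorphism on the generic fiber and the minimal resolution on the special fiber.
\end{thm}

Any pencil in $\lvert L\rvert$ leads to a family as in Theorem \ref{thm:saito}.

\begin{lem} \label{lem:semistable}
Let $X$ be a K3 surface over $K$ and $L$ an ample line bundle with $p>L^2+4$.
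Then, after a finite extension of $K$, there is a projective strictly semistable scheme $\cY$ with $Y_K$ birational to $X$.
\end{lem}

\begin{proof}
It suffices to find $U,C,D$ as in Theorem \ref{thm:saito} with $C$ birational to $X$.
We may work over $\overline K$, as such data descend to a finite extension of $K$.

By Riemann--Roch, $h^0(L)\geq3$.
Choose a pencil in $\lvert L\rvert$, and resolve the associated rational map to $\bP^1$ by a sequence of point blow-ups $\sigma\colon X'\to X$.
Let $X'\xrightarrow{f}B\to\bP^1$ be the Stein factorization.
Since $B$ is a curve over an algebraically closed field, the generic fiber $F_\eta$ of $f$ is geometrically integral \cite[Lemma 7.2, Corollary 7.3]{Badescu}.
A general closed fiber $F$ is thus integral, has the same arithmetic genus $g$ as $F_\eta$, and maps birationally onto a curve $\Gamma\subset X$.
In particular $g\leq p_a(\Gamma)$.

The divisor $F$ is nef, hence so is $\Gamma=\sigma_*F$.
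The class $L-\Gamma$ is effective because $\Gamma$ lies in a member of the pencil, and $K_{X'}$ is effective because $K_X=0$.
Using adjunction on $X'$ and on $X$, we get
\[
 0\leq K_{X'}\cdot F=2g-2\leq2p_a(\Gamma)-2=\Gamma^2\leq L\cdot\Gamma\leq L^2 .
\]
So $g\geq1$ and $p>2g+2$.

The curve $F_\eta$ is regular, hence smooth if $\charac K=0$.
If $\charac K=p$, it is smooth by Tate's theorem \cite{Tate}: over a field of characteristic $p$, a regular proper geometrically integral curve of arithmetic genus less than $(p-1)/2$ is smooth.

A nonzero section of $L$ cuts out on $F_\eta$ an effective divisor of degree $L\cdot\Gamma>0$.
Choose a point of its support.
Its degree $r$ satisfies $1\leq r\leq L^2<p$, so its residue field is separable over the function field of $B$.
Over a sufficiently small dense open subset $U\subset B$, the family $C=f^{-1}(U)$ is smooth and the closure $D$ of this point is finite \'etale of degree $r$.
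We may assume that $U$ omits at least three points, and the inequalities \eqref{eq:saito} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses are preserved by finite extensions of $K$.
By Lemma \ref{lem:semistable} and a further unramified extension, we may assume that there is a split projective strictly semistable scheme $\cY$ with $Y_K$ birational to $X$.
By Proposition \ref{prop:component}, some component $Z$ of $Y_k$ has $p_g(Z)>0$.
Since $Y_k$ is reduced, the local ring $R$ of $\cY$ at the generic point of $Z$ is a discrete valuation ring with uniformizer $\pi$.
Its fraction field is $K(X)$ and its residue field is $k(Z)$.
Proposition \ref{prop:model} gives a flat projective model $\cX$ of $X$ with at most rational double points in its geometric special fiber.
Applying Theorem \ref{thm:artin} to $\cX$, we obtain the required smooth proper algebraic space.
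\end{proof}

The scheme $\cX_{\cO_{K'}}$ is the model announced in Remark \ref{rem:main} (1).
Remark \ref{rem:main} (2) holds because the bound on $p$ entered only through Lemma \ref{lem:semistable}.

\begin{thebibliography}{99}

\bibitem{ArtinRat} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{ArtinRes} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem{Badescu} L. B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem{BY} D. Bragg and Z. Yang, \emph{Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic}, Algebra Number Theory \textbf{17} (2023); arXiv:2102.01193.

\bibitem{CL} B. Chiarellotto and C. Lazda, \emph{Combinatorial degenerations of surfaces and Calabi--Yau threefolds}, Algebra Number Theory \textbf{10} (2016), 2235--2266.

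\bibitem{CLL} B. Chiarellotto, C. Lazda, and C. Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. Lond. Math. Soc. \textbf{119} (2019), 469--514.

\bibitem{DvH} M. D'Addezio and P. van Hoften, \emph{Hecke orbits on Shimura varieties of Hodge type}, arXiv:2205.10344.

\bibitem{Harris} J. Harris, \emph{A bound on the geometric genus of projective varieties}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 35--68.

\bibitem{HM} G. Hernandez Mada, \emph{Monodromy criterion for the good reduction of K3 surfaces}, arXiv:1704.04885.

\bibitem{Illusie} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Kawamata} Y. Kawamata, \emph{Semistable minimal models of threefolds in positive or mixed characteristic}, J. Algebraic Geom. \textbf{3} (1994), 463--491.

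\bibitem{Kulikov} V. S. Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 1008--1042.

\bibitem{LM} C. Liedtke and Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. \textbf{154} (2018), 1--35.

\bibitem{Matsumoto} Y. Matsumoto, \emph{Good reduction criterion for K3 surfaces}, Math. Z. \textbf{279} (2015), 241--266; arXiv:1401.1261.

\bibitem{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964), 668--684.

\bibitem{Maulik} D. Maulik, \emph{Supersingular K3 surfaces for large primes}, with an appendix by A. Snowden, Duke Math. J. \textbf{163} (2014), 2357--2425.

\bibitem{Mokrane} A. Mokrane, \emph{La suite spectrale des poids en cohomologie de Hyodo--Kato}, Duke Math. J. \textbf{72} (1993), 301--337.

\bibitem{Morrison} D. R. Morrison, \emph{The Clemens--Schmid exact sequence and applications}, Topics in transcendental algebraic geometry, Ann. of Math. Stud. 106, Princeton Univ. Press, 1984, 101--119.

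\bibitem{Nakayama} C. Nakayama, \emph{Degeneration of $l$-adic weight spectral sequences}, Amer. J. Math. \textbf{122} (2000), 721--733.

\bibitem{NakkajimaK3} Y. Nakkajima, \emph{Liftings of simple normal crossing log K3 and log Enriques surfaces in mixed characteristics}, J. Algebraic Geom. \textbf{9} (2000), 355--393.

\bibitem{NakkajimaWSS} Y. Nakkajima, \emph{$p$-adic weight spectral sequences of log varieties}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 513--661.

\bibitem{NakkajimaSigns} Y. Nakkajima, \emph{Signs in weight spectral sequences, monodromy-weight conjectures, log Hodge symmetry and degenerations of surfaces}, Rend. Sem. Mat. Univ. Padova \textbf{116} (2006), 71--185.

\bibitem{NakkajimaMon} Y. Nakkajima, \emph{Monodromies and weight filtrations, and simple normal crossing log surfaces with torsion canonical sheaves}, arXiv:2612.24611.

\bibitem{PP} U. Persson and H. Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. (2) \textbf{113} (1981), 45--66.

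\bibitem{RZ} M. Rapoport and Th. Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem{Saito} T. Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. \textbf{13} (2004), 287--321.

\bibitem{SerreTate} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem{TY} T. Takamatsu and S. Yoshikawa, \emph{Minimal model program for semi-stable threefolds in mixed characteristic}, J. Algebraic Geom. \textbf{32} (2023); arXiv:2012.07324.

\bibitem{Tate} J. Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952), 400--406.

\bibitem{Tsuji} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. \textbf{137} (1999), 233--411.

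\end{thebibliography}

\end{document}
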